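# Many-Domain Ground States in a Surface Phase-Field Model for Lipid Bilayer Vesicles

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-phase lipid vesicles often carry many small domains, although line tension alone favors a single one. We show that such patterns are global energy minimizers in the Helfrich–Cahn–Hilliard model with phase-dependent bending moduli. There is no spontaneous curvature, and nothing is assumed about symmetry, genus or the size of the deformation. Let $\varepsilon$ be the interfacial parameter and $p\ge0$ the pressure. When $\varepsilon(1+p)$ is small, minimizers exist and are smooth radial graphs over the sphere. If the sum of the two bending moduli differs between the phases, the least energy exceeds an explicit Hashin–Shtrikman value by an amount of exact order $(\varepsilon(1+p))^{1/3}$, and the phases mix on the scale $\ell=\varepsilon^{1/6}(1+p)^{-1/3}$. If the Gaussian moduli differ as well, one phase breaks up into on the order of $\ell^{-2}$ domains of diameter comparable to $\ell$. In that case every axisymmetric state misses the minimum by a fixed amount.

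*Mathematics Subject Classification* (2020): 49Q10 · 49S05 · 35J35 · 53A05 · 74K15 · 74N15 · 92C05

## 1. Introduction

A vesicle made of two immiscible fluid phases pays for every unit length of phase boundary, so one expects each phase to collect in one region. Yet the vesicles imaged by Baumgart, Hess and Webb [3] can carry regular arrays of many domains. With those images in mind, Healey and Dharmavaram [17] analyzed a model coupling a Cahn–Hilliard phase field to a bending energy with phase-dependent moduli. They obtained global branches of patterned equilibria, cf. also the computations in [32]. Their work leaves open whether any many-domain state is stable, and whether anything is lost by describing the surface as a radial graph.

Simulations indicate that a contrast in the moduli can stabilize several domains [2], [16], [19]. The rigorous theory known to us provides axisymmetric minimizers [8], varifold minimizers [4] and results on the sharp-interface limit [18], [28], but it does not count domains. Pattern formation has been analyzed in small-deflection models in which the composition induces a spontaneous curvature [10], [13], [20]. The closest theorem is the scaling law of Ginster, Pešić and Zwicknagl [13] for a flat model of that kind.

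Here we show that many-domain states have the least energy in the geometrically exact model of [17], which has no spontaneous curvature. We minimize over all connected embedded surfaces, at any pressure $p\ge 0$. The answer is governed by the two numbers

$$\delta:=\big(\varepsilon(1+p)\big)^{1/3},\qquad \ell:=\varepsilon^{1/6}(1+p)^{-1/3},\qquad\text{so that}\quad \sqrt\varepsilon/\ell=(1+p)\ell^2=\delta. \tag{1.1}$$

Let $B$ and $E$ denote the mean and Gaussian bending moduli, and let $\delta$ be small. Under the constitutive assumptions of Section 2, minimizers exist and all are smooth radial graphs (Theorem 5.1). If $B+E$ differs between the phases, their energy is an explicit constant plus a term of exact order $\delta$, and the phases mix on the scale $\ell$ (Theorem 6.2). If $E$ differs too, the phase with the more negative Gaussian modulus forms on the order of $\ell^{-2}$ separate domains (Theorem 7.1). At fixed pressure this number grows like $\varepsilon^{-1/3}$.

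In Section 2 we write the energy as a constant plus nonnegative terms. This is a curved version of the translation method for composite plates [12], with the Gauss curvature as null Lagrangian. It relies on the Minkowski inequality for non-convex surfaces, proved recently and independently in [9], [22], [25]; the proofs in [9], [25] build on [31].

In Section 3 we construct states that make all of these terms small. One phase must be nearly umbilic, which calls for a spherical analogue of the Vigdergauz microstructure [14]. We obtain it from an obstacle problem, an idea used for periodic composites by Liu, James and Leo [23].

In Section 4 we show that curvature cannot concentrate in a state of low energy. In Section 5 this yields existence. Regularity then follows from a comparison argument in the spirit of Simon [30], carried out uniformly in $\varepsilon$ and $p$.

In Section 6 we prove the matching lower bound. The final step is an interpolation argument familiar from diblock copolymers [7]. The main work is to show that the shape resists long-wavelength deformation even at zero pressure.

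In Section 7 we count the domains by following the center of curvature along paths in the umbilic phase. We also show that axisymmetric states are not even approximate minimizers. Section 8 lists what remains open.

**Notation**

For a closed surface $\Sigma\subset\mathbb R^3$ with outward normal $\mathbf n$, we set $\mathbf L:=D_\Sigma\mathbf n$, $H:=\frac12\operatorname{tr}\mathbf L$, $K:=\det\mathbf L$ and $H^-:=\max(-H,0)$. Thus $H=1$ on $S^2$, opposite in sign to [17]. We write $V$ for the enclosed volume and $|\cdot|$ for area.

The geodesic disc on $S^2$ is $\mathcal B_r(x)$, and $A_rF(x)$ is the mean of $F$ over it. For $r\le1$ we have $|\nabla A_rF|\le Cr^{-1}\|F\|_\infty$ and

$$|\nabla A_rF|\le CA_r|\nabla F|,\qquad \|F-A_rF\|_1\le Cr\|\nabla F\|_1,\qquad \|A_r\operatorname{div}G\|_2\le Cr^{-1}\|G\|_2. \tag{1.2}$$

For a *radial graph* $\{e^{u(x)}x:x\in S^2\}$ put $S:=(1+|\nabla u|^2)^{1/2}$. Then, cf. [17, Section 3], $dA=e^{2u}S\,dx$, $\mathbf n=(x-\nabla u)/S$, and

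$$e^uSH=1-\tfrac12\Delta u+\frac{D^2u(\nabla u,\nabla u)}{2S^2},\qquad\text{equivalently}\qquad e^uH=\frac1S-\frac12\operatorname{div}\frac{\nabla u}{S}. \tag{1.3}$$

Unless stated otherwise, positive constants $c,C$ depend only on the data $W,B,E,\lambda$ below. In particular they, and all $o(\cdot)$ terms, are uniform in $\varepsilon$ and $p$.

## 2. The Model and a Sharp Lower Bound

A *state* consists of a smooth, closed, connected, embedded surface $\Sigma$ and a smooth function $\phi$ on $\Sigma$ satisfying

$$|\Sigma|=4\pi,\qquad\int_\Sigma\phi\,dA=4\pi\lambda. \tag{2.1}$$

Its energy, as in [17], is

$$\mathcal E(\Sigma,\phi):=\int_\Sigma\Big[B(\phi)H^2+E(\phi)K+\frac\varepsilon2|\nabla_\Sigma\phi|^2+W(\phi)\Big]dA-pV. \tag{2.2}$$

A *ground state* is a state of least energy. We make three assumptions throughout.

**(A1)** $W$ is smooth and $W''>0$ outside a compact *spinodal interval* $[m_1,m_2]$. For some $q\ge2$, we have $W(s)\ge|s|^q/C-C$ and $|W(s)|+|W'(s)|\le C(1+|s|^q)$.

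**(A2)** $B$ and $E$ are smooth, $E$ is monotone, and $-B<E<0$. They equal constants $B_1,E_1$ on $(-\infty,m_1]$ and $B_2,E_2$ on $[m_2,\infty)$.

The inequalities in (A2) say that the bending energy is positive definite in $\mathbf L$. Constancy outside the spinodal interval is the situation proposed in [17, Section 7]. We label the phases so that $E_1\ge E_2$, and define

$$b:=B+E-E_1>0,\qquad b_i:=B_i+E_i-E_1.$$

The last assumption says that two phases coexist once bending is taken into account.

**(A3)** There are $b_*>0$ and an affine function $a$ such that $U:=W-b_*^2/b-a$ is nonnegative and has exactly two zeros, $\alpha<m_1$ and $\beta>m_2$. Moreover, for some $\theta\in(0,1)$,

$$\lambda=(1-\theta)\alpha+\theta\beta,\qquad \frac1{b_*}=\frac{1-\theta}{b_1}+\frac\theta{b_2}. \tag{2.3}$$

This holds for arbitrary moduli if the wells are deep, and for an arbitrary double well if the contrast is weak:

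**Lemma 2.1.** *Assume (A2). Let $W_0\ge0$ satisfy (A1) and vanish only at $\alpha_0<m_1$ and $\beta_0>m_2$, and let $\lambda\in(\alpha_0,\beta_0)$. Then (A3) holds for $W=\Lambda W_0$ if $\Lambda^{-1}(\max b)^2\operatorname{osc}(1/b)$ is sufficiently small.*

**Proof.** Let $t$ lie between $b_1$ and $b_2$. The function $W_0-t^2/(\Lambda b)$ differs from $W_0$ by a function of small oscillation that is constant on each side of $[m_1,m_2]$. By the implicit function theorem it has a double tangent, with points of contact $\alpha(t),\beta(t)$ near $\alpha_0,\beta_0$ and continuous in $t$. Elsewhere the tangent lies strictly below the graph, by strict convexity outside $[m_1,m_2]$ and by positivity of $W_0$ inside.

Define $\theta(t)$ by the first equation in (2.3). The function $t[(1-\theta(t))/b_1+\theta(t)/b_2]$ is at most $1$ at $\min(b_1,b_2)$ and at least $1$ at $\max(b_1,b_2)$. Take for $b_*$ a point where it equals $1$. □

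Note that $U(s)\ge c\operatorname{dist}(s,\{\alpha,\beta\})^2$ and $U(s)\ge|s|^q/C-C$. We set $h:=b_*/b$, $h_i:=b_*/b_i$ and $\kappa:=h_2-h_1$. By (2.3),

$$h_1=1-\theta\kappa,\qquad h_2=1+(1-\theta)\kappa,\qquad\text{and}\qquad \kappa\ne0\iff B_1+E_1\neq B_2+E_2. \tag{2.4}$$

We use the Minkowski inequality in the following form, taken from Luo and Wei [25, Proposition 2.1 and (2.2)–(2.6)].

**Theorem 2.2** ([25]). *Let $\Sigma$ be a smooth, closed, connected, embedded surface with circumradius $R_\Sigma$, and let $I:=\int_\Sigma|H|\,dA$. Let $P$ be the surface area of its convex hull, and let $\mathcal W$ be $2\pi$ times its mean width. Then there is a number $d\ge\int_\Sigma H^-dA$ such that*

$$I-d\ge\mathcal W\ge2\pi R_\Sigma,\qquad|\Sigma|\le P+R_\Sigma d. \tag{2.5}$$

*Consequently*

$$I^2-4\pi|\Sigma|\ \ge\ d^2+\mathcal W^2-4\pi P\ \ge\ 0. \tag{2.6}$$

The last step is the classical inequality $\mathcal W^2\ge4\pi P$. Among compact convex sets other than points, equality holds in it only for balls.

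Define

$$\mathcal E_0:=4\pi\big[E_1+b_*+(1-\theta)W(\alpha)+\theta W(\beta)-p/3\big].$$

Here $E_1+b_*$ is the Hashin–Shtrikman modulus of the mixture. We call $X:=\mathcal E-\mathcal E_0$ the *excess*.

**Proposition 2.3.** *For a state of genus $g$,*

$$X=\int_\Sigma\mathfrak e\,dA+2b_*(I-4\pi)+p\Big(\frac{4\pi}3-V\Big)+4\pi|E_1|g, \tag{2.7}$$

*where*

$$\mathfrak e:=\frac\varepsilon2|\nabla_\Sigma\phi|^2+U(\phi)+b(\phi)\big(|H|-h(\phi)\big)^2+\big(E_1-E(\phi)\big)(H^2-K).$$

*Each of these terms is nonnegative.*

**Proof.** Pointwise,

$$BH^2+EK=bH^2+(E_1-E)(H^2-K)+E_1K,\qquad W+bH^2=U+a+b(|H|-h)^2+2b_*|H|.$$

Now integrate, using (2.1), the Gauss–Bonnet theorem and $a(\lambda)=(1-\theta)W(\alpha)+\theta W(\beta)-b_*$. The signs follow from $H^2\ge K$, (2.6) and the isoperimetric inequality. □

The mechanism can be read off from (2.7). A small excess requires mean curvature near $h_i$ in phase $i$, on a surface that is nearly round. If $h_1\ne h_2$, these demands are compatible only when the phases are finely mixed.

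## 3. A Family of Patterned States

**Proposition 3.1.** *If $\delta$ is small, then $\inf X\le C\delta$.*

The proof rests on the following construction.

**Lemma 3.2.** *For small $\ell$ there are $z\in C^{1,1}(S^2)$ and $\Omega\subset S^2$ such that*

$$|z|+\ell|\nabla z|+\ell^2|D^2z|\le C\ell^2,\qquad|\Omega|=4\pi\theta+O(\ell^2),\qquad\operatorname{Per}\Omega\le C/\ell,$$

$$D^2z=-(1-\theta)\mathbf I+O(\ell^2)\ \text{ a.e. in }\Omega,\qquad\Delta z=2\theta\ \text{ outside }\Omega. \tag{3.1}$$

**Proof.** Let $\{x_j\}\subset S^2$ be a maximal $\ell$-separated set. Put

$$\psi_j(x):=(1-\theta)(x\cdot x_j-1),\qquad\psi:=\max_j\psi_j.$$

Then $D^2\psi_j=-(1-\theta)(x\cdot x_j)\mathbf I$ and $-\ell^2\le\psi\le0$, and $\Delta\psi\ge-2$ in distributions.

Let $z$ minimize $\int(\frac12|\nabla z|^2+2\theta z)$ subject to $z\ge\psi$, and let $\Omega:=\{z=\psi\}$. Comparison with $\min(z,0)$ gives $-\ell^2\le z\le0$. We have $\Delta z=2\theta$ outside $\Omega$, and $|\Delta z|\le2$ by the Lewy–Stampacchia inequality [29]. Interior estimates at scale $\ell$ give $|\nabla z|\le C\ell$ and $[\nabla z]_{C^{1/2}}\le C\ell^{1/2}$.

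Write $\Omega=\bigcup\Omega_j$ with $\Omega_j:=\{z=\psi_j\}$. At a point $x\in\Omega_j$ we have $|x-x_j|\le\ell$ and

$$\nabla z=\nabla\psi_j=(1-\theta)(x_j-x)+O(\ell^2).$$

Since $|x_i-x_j|\ge\ell$, the Hölder bound shows that distinct sets $\Omega_j$ are at least $c\ell$ apart. Hence, in the $c\ell$-neighborhood of $\Omega_j$, the function $y:=z-\psi_j\ge0$ solves

$$\Delta y=G\,1_{\{y>0\}},\qquad G:=2\theta+2(1-\theta)\,x\cdot x_j.$$

After rescaling by $\ell$ in a conformal chart, this is the classical obstacle problem. Its solution is bounded, and its right side is smooth and positive, with uniform bounds. The interior estimates of [5] bound $D^2y$ in $L^\infty$ and $\Delta y$ in $BV$. Thus $|D^2z|\le C$ near $\Omega_j$, and $\operatorname{Per}\Omega_j\le C\ell$. Away from $\Omega$, the bound on $D^2z$ follows from $\Delta z=2\theta$.

There are at most $C\ell^{-2}$ points $x_j$, which gives the perimeter bound. Finally, $D^2z=D^2\psi_j$ a.e. in $\Omega_j$ gives (3.1), and $\int\Delta z=0$ then determines $|\Omega|$. □

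**Proof of Proposition 3.1.** Take the radial graph of $u=\kappa z$, dilated by a factor $1+O(\ell^2)$ so that its area is $4\pi$. Its curvature tensor is $\mathbf I-\kappa D^2z+O(\ell^2)$. By (2.4) and (3.1),

$$\mathbf L=h_2\mathbf I+O(\ell^2)\ \text{ in }\Omega,\qquad H=h_1+O(\ell^2)\ \text{ outside }\Omega.$$

In particular $H>0$. By (1.3), $I=4\pi+O(\ell^2)$, and also $V=4\pi/3+O(\ell^2)$.

Let $\chi_0:=A_{\sqrt\varepsilon}1_\Omega$ and $\phi:=\alpha+(\beta-\alpha)\chi_0+t$, where the constant $t=O(\ell^2)$ is chosen to satisfy (2.1). Since $\mathbf L$ is bounded,

$$\mathfrak e\le C\big(\varepsilon|\nabla\chi_0|^2+|\chi_0-1_\Omega|+\ell^2\big).$$

By (1.2) and (2.7),

$$X\le C\sqrt\varepsilon\operatorname{Per}\Omega+C(1+p)\ell^2\le C\delta.$$

To obtain a smooth state, approximate $u$ in $C^1\cap W^{2,2}$ and $\phi$ in $C^0\cap W^{1,2}$. Then restore (2.1) by a dilation and an additive constant. □

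## 4. Rigidity of Low-Energy States

This section concerns arbitrary states of small excess.

**Lemma 4.1.** *If $X$ is small, then $\Sigma$ is a topological sphere and*

$$\int_\Sigma\big(H-h(\phi)\big)^2dA\le CX,\qquad\int_\Sigma\big(|\mathbf L|^2+\varepsilon|\nabla_\Sigma\phi|^2+|\phi|^q\big)dA\le C. \tag{4.1}$$

*Let $\mathbf y$ be the position vector from the circumcenter. As $X\to0$, we have $R_\Sigma\to1$, $V\to4\pi/3$ and $\int_\Sigma|\mathbf n-\mathbf y|^2dA\to0$.*

**Proof.** By (2.7), $g=0$ and $I-4\pi\le CX$. Then (2.5) and (2.6) give $R_\Sigma\le C$ and $d^2\le CX$, and both $\mathcal W$ and $P$ tend to $4\pi$. By Blaschke's selection theorem and the equality case for convex sets, the convex hull tends to a unit ball. Thus $R_\Sigma\to1$.

Once $R_\Sigma\le3/2$, (2.5) yields

$$16\pi^2\le(I-d)^2+6\pi d\le16\pi^2-2\pi d+CX.$$

Hence $\int H^-\le d\le CX$. Since $(H-h)^2\le(|H|-h)^2+CH^-$, the first part of (4.1) follows. The second follows from (2.7) and $\int|\mathbf L|^2=4\int H^2-8\pi$.

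Minkowski's formula $\int H\,\mathbf y\cdot\mathbf n=4\pi$ now gives $\int|H|(R_\Sigma-\mathbf y\cdot\mathbf n)\to0$. The second factor is bounded and nonnegative, $|H|-h\to0$ in $L^2$, and $h\ge c$. Therefore $\int(R_\Sigma-\mathbf y\cdot\mathbf n)\to0$. Both remaining claims follow, because $3V=\int\mathbf y\cdot\mathbf n$ and $|\mathbf n-\mathbf y|^2\le1+R_\Sigma^2-2\,\mathbf y\cdot\mathbf n$. □

We need an elementary fact. Suppose that $F\in W^{2,2}$ maps a planar disc into $\mathbb R^3$, and that the singular values of $DF$ lie in $[a_1,a_2]$ a.e. Then for $x,x'$ in the concentric disc of one third the radius,

$$a_1-C\|D^2F\|_2\le\frac{|F(x)-F(x')|}{|x-x'|}\le a_2+C\|D^2F\|_2. \tag{4.2}$$

To see this, compare $DF$ with its mean on the disc with diameter $[x,x']$, using the Poincaré inequality and $W^{2,2}\subset C^0$.

**Lemma 4.2.** *If $X$ is small, then after a translation $\Sigma$ has a conformal parametrization $f:S^2\to\Sigma$, with area factor $e^{2w}$, such that*

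$$\|f-\mathrm{id}\|_{W^{1,2}}^2\le C(4\pi/3-V). \tag{4.3}$$

*Moreover, for every $\eta\in(0,1)$ there are $r_0\in(0,\eta)$ and $X_1>0$ such that $X\le X_1$ implies, for all $x\neq x'$,*

$$|w|+|f-\mathrm{id}|\le\eta,\qquad\int_{\mathcal B_{r_0}(x)}|D^2f|^2\le\eta^2,\qquad\Big|\frac{|f(x)-f(x')|}{|x-x'|}-1\Big|\le\eta. \tag{4.4}$$

**Proof.** We use two known results. The first is the rigidity estimate of Luckhaus and Zemas [24, Theorem 1.4], cf. [15, Theorem 1.3]. If $f$ parametrizes conformally a surface of area $4\pi$ and volume $4\pi v/3$, then

$$\int_{S^2}|v^{-1/3}\nabla f-\nabla\psi|^2\le C(v^{-1}-1)$$

for some Möbius transformation $\psi$. Replacing $f$ by $f\circ\psi^{-1}$ and translating gives (4.3).

The second is due to Müller and Šverák [27], cf. [21, Corollary 2.4]. There is $\gamma_0>0$ such that, on any disc where $\int|\mathbf L|^2dA\le\gamma_0$, the equation $-\Delta w_0=Ke^{2w}$ has a solution with

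$$\|w_0\|_\infty+\|\nabla w_0\|_2\le C\int|\mathbf L|^2dA. \tag{4.5}$$

Since $-\Delta w=Ke^{2w}-1$, we have $\Delta(w-w_0)=1$ on such a disc.

Consider a sequence of states with $X\to0$. By (4.3) and Lemma 4.1, $e^{2w}\to1$ in $L^1$. Along a subsequence, the measures $|\mathbf L|^2dA$ converge on $S^2$. The limit has only a finite set $\mathcal S$ of atoms of mass at least $\gamma_0$.

Near any point outside $\mathcal S$, (4.5) applies. There $w-w_0$ is locally bounded above, by the mean value inequality and $\int e^{2w}=4\pi$. Since $w\to0$ in measure, Harnack's inequality shows that it is locally bounded. Hence $w\to0$ in $L^1_{loc}(S^2\setminus\mathcal S)$.

Now fix any $x$ and a small $r$ such that $\mathcal B_{2r}(x)$ contains no point of $\mathcal S$ other than possibly $x$. Let $\zeta$ be a cutoff for $\mathcal B_r(x)$ in $\mathcal B_{2r}(x)$. Then

$$\int\zeta K\,dA=\int_{S^2}\zeta-\int_{S^2}w\Delta\zeta\ \to\ \int_{S^2}\zeta,\qquad\limsup\int\zeta H^2dA\le Cr^2,$$

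the latter by (4.1). Since $|\mathbf L|^2=4H^2-2K$, we obtain $\limsup\int_{\mathcal B_r(x)}|\mathbf L|^2dA\le Cr^2$. So $\mathcal S$ is empty, and this bound holds for all $x$ and all small $r$.

Apply (4.5) on $\mathcal B_{2r}(x)$. Every limit of $w-w_0$ has Laplacian $1$ and is bounded by $Cr^2$. Interior estimates give

$$\limsup\big(\|w\|_{L^\infty(\mathcal B_r(x))}+\|\nabla w\|_{L^2(\mathcal B_r(x))}\big)\le Cr^2.$$

Thus $w\to0$ uniformly, and therefore $f\to\mathrm{id}$ uniformly. As $|D^2f|\le C(|\nabla w|+|\mathbf L|)$, we also have $\limsup\int_{\mathcal B_r(x)}|D^2f|^2\le Cr^2$.

A finite covering and a contradiction argument give the first two bounds in (4.4). The third follows from (4.2) for nearby points, and from uniform convergence for the others. □

## 5. Existence and the Radial-Graph Description

**Theorem 5.1.** *If $\delta$ is sufficiently small, then a ground state exists. With the origin at the centroid of the enclosed region, the surface of every ground state is the radial graph of a smooth function $u$, and $\|u\|_{C^1}\to0$ as $\delta\to0$.*

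In particular, ground states are stable classical solutions of the Euler–Lagrange equations. We prepare the proof with two lemmas.

A *weak state* is a pair $(f,\phi)$ satisfying (2.1), where $f\in W^{2,2}(S^2,\mathbb R^3)$ is bi-Lipschitz onto its image and $\phi\in W^{1,2}(S^2)$. Its energy is (2.2), with $V=\frac13|\int f\cdot\mathbf n\,dA|$. From now on $\eta$ in Lemma 4.2 is a fixed small absolute constant.

**Lemma 5.2.** *For small $\delta$, the infimum of $\mathcal E$ over weak states equals the infimum over states. It is attained by a weak state for which $f$ is conformal and (4.4) and the second bound in (4.1) hold.*

**Proof.** Mollify a weak state at scale $\tau$. By the Poincaré inequality, $Df_\tau$ is uniformly close to the nondegenerate values taken by $Df$. Its oscillation on discs of radius $k\tau$ tends to zero uniformly, for each fixed $k$. This makes $f_\tau$ an immersion that separates points at distance at most $k\tau$. For large $k$, the bi-Lipschitz bound on $f$ separates the other points. So $f_\tau$ is an embedding. The energies converge, and (2.1) can be restored as in Section 3. Hence weak states have no less energy than the infimum over states.

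By Proposition 3.1, Lemma 4.2 applies to a minimizing sequence of states. Along a subsequence, $f$ converges weakly in $W^{2,2}$ and $\phi$ weakly in $W^{1,2}$, while $Df$ and $\phi$ converge a.e. Conformality, the constraints and the stated bounds pass to the limit. The energy is lower semicontinuous, because $\mathbf L$ converges weakly in $L^2$ and the bending density is a positive definite quadratic form in $\mathbf L$. □

For a minimizer as in Lemma 5.2, define

$$\mathcal D(x,r):=\int_{\mathcal B_r(x)}\big(|\mathbf L|^2+\varepsilon|\nabla_\Sigma\phi|^2+|\phi|^q+1\big)dA.$$

**Lemma 5.3.** *There are $\gamma\in(0,\frac12)$ and $c_0>0$ such that, for $r\le R\le R_0:=c_0(1+p)^{-1/2}$,*

$$\mathcal D(x,r)\le C(r/R)^{2\gamma}\mathcal D(x,R). \tag{5.1}$$

*Consequently, for $|x'-x|\le cR$,*

$$|\mathbf n(x')-\mathbf n(x)|+\sqrt\varepsilon\,|\phi(x')-\phi(x)|\le C\big(|x'-x|/R\big)^\gamma\,\mathcal D(x,R)^{1/2}. \tag{5.2}$$

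**Proof.** We work in a stereographic chart centered at $x$, with $c_0$ much smaller than $r_0$. Write $\mathcal D:=\mathcal D(x,R)$ and $\mathcal D_*:=\mathcal D-\mathcal D(x,R/2)$. Note that $\mathcal D_*\ge cR^2$. Choose $\rho\in(R/2,R)$ such that, on the boundary of $\mathcal B:=\mathcal B_\rho(x)$,

$$\rho\oint\big(|\mathbf L|^2+\varepsilon|\nabla\phi|^2+|\phi|^q\big)\le C\mathcal D_*,\qquad\rho\oint|D^2f|^2\le C\eta^2.$$

Put $\sigma^2:=\rho\oint|\mathbf L|^2$.

*The competitor.* Let $T$ be the affine map agreeing with $f$ to first order at some point of $\partial\mathcal B$. Choose coordinates in $\mathbb R^3$ so that the image of this point is the origin and the normal there is $\mathbf e_3$. On $\partial\mathcal B$ we then have

$$|Df-DT|\le C\eta,\qquad|\mathbf n-\mathbf e_3|+|Df_3|+|f_3|/\rho\le C\sigma.$$

Splitting $D^2f$ into normal and tangential parts gives $|D^2f_3|\le C|\mathbf L|+C\sigma|D^2f|$ there. Hence $\rho\oint|D^2f_3|^2\le C\sigma^2$.

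By the trace theorem, Cauchy data in $H^2\times H^1$ on the unit circle have a bounded linear extension to $H^{5/2}\subset C^1\cap W^{2,2}$ on the disc. Apply this, after scaling, to each component of $f-T$. We obtain $\tilde f$ on $\mathcal B$, with the Cauchy data of $f$, such that

$$\|D\tilde f-DT\|_\infty+\|D^2\tilde f\|_2\le C\eta,\qquad\|D\tilde f_3\|_\infty+\|D^2\tilde f_3\|_2\le C\sigma.$$

The new curvature satisfies $|\tilde{\mathbf L}|\le C|D^2\tilde f_3|+C\sigma|D^2\tilde f|$. Therefore $\int_{\mathcal B}|\tilde{\mathbf L}|^2\le C\sigma^2\le C\mathcal D_*$.

Extend $\tilde f$ by $f$ outside $\mathcal B$. The result is bi-Lipschitz on $\mathcal B_{r_0/4}(x)$ by (4.2). It is then bi-Lipschitz on $S^2$, by (4.4) and $|\tilde f-f|\le CR$.

Let $\tilde\phi$ be the harmonic extension of $\phi$ into $\mathcal B$. Then $\int_{\mathcal B}(\varepsilon|\nabla\tilde\phi|^2+|\tilde\phi|^q)\le C\mathcal D_*$.

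*The constraints.* The integral $\int_{\mathcal B}\mathbf n\cdot\mathbf e_3\,dA$ depends only on boundary values, and $1-\mathbf n\cdot\mathbf e_3=\frac12|\mathbf n-\mathbf e_3|^2$. The Poincaré inequality with boundary values gives

$$\int_{\mathcal B}|\mathbf n-\mathbf e_3|^2\le CR^2\mathcal D,\qquad\int_{\mathcal B}|f_3|\le CR^3\mathcal D^{1/2}\le CR^2\mathcal D.$$

The same bounds hold for $\tilde f$. Since $V=\int f_3n_3\,dA$, the area and the volume change by at most $CR^2\mathcal D$. By Young's inequality, $\int\phi\,dA$ changes by at most $\tau\mathcal D+C_\tau\mathcal D_*$, for any $\tau>0$.

We restore (2.1) by a dilation and by adding a constant $t$ to $\tilde\phi$. The dilation leaves the bending and gradient terms unchanged, so it costs at most $C(1+p)R^2\mathcal D$. The constant costs at most $C|t|$, by (A1), (A2) and (4.1).

*Comparison.* Minimality and the positivity of the bending energy now give

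$$\mathcal D(x,R/2)\le C_\tau\mathcal D_*+C\big(\tau+(1+p)R^2\big)\mathcal D.$$

Choose $\tau$ and $c_0$ so that the last term is at most $\mathcal D/2$. Then

$$\mathcal D(x,R/2)\le\frac{C_\tau+1/2}{C_\tau+1}\,\mathcal D(x,R).$$

Iteration gives (5.1), and Morrey's lemma gives (5.2). □

**Proof of Theorem 5.1.** Take the minimizer of Lemma 5.2. Its normal is Hölder continuous, so the projection onto a tangent plane is locally bi-Lipschitz. By invariance of domain, the surface is locally the graph of a function $v\in C^{1,\gamma}\cap W^{2,2}$.

Dilations and additive constants vary the two constraints independently, so Lagrange multipliers exist. In graph coordinates the Euler–Lagrange equations have the form

$$\partial_{ij}\big(a^{ijkl}(\phi,Dv)\,\partial_{kl}v\big)=\partial_iF^i+F^0,\qquad\partial_i\big(c^{ij}(Dv)\,\partial_j\phi\big)=F^3.$$

The coefficients are Hölder continuous and strongly elliptic. Also $|F|\le C(1+|D^2v|^2+|D\phi|^2)$, where for the moment constants may depend on $\varepsilon$ and $p$.

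By (5.1), the integral of $|F|$ over any small disc of radius $r$ is at most $Cr^{2\gamma}$. Adams' theorem [1] then places the first-order Riesz potential of $F$ in $L^s_{loc}$ for some $s>2$. Thus $F\in W^{-1,s}_{loc}$, and the $L^s$ theory for equations with continuous coefficients gives $D^2v,D\phi\in L^s_{loc}$. If $s<4$, then $F\in L^{s/2}\subset W^{-1,2s/(4-s)}$ locally. Iterating, we reach every finite exponent. Schauder theory then shows that $v$ and $\phi$ are smooth. So the minimizer is a ground state.

Now take any ground state, parametrized as in Lemma 4.2. By Lemma 5.2 it minimizes among weak states, so (5.2) applies. For small $\tau$, the oscillation of $\mathbf n$ on $\mathcal B_{\tau R_0}(x)$ is at most $C\tau^\gamma$. By (4.3), the mean of $|\mathbf n-\mathrm{id}|^2$ on this disc is at most

$$C\tau^{-2}(1+p)(4\pi/3-V).$$

This tends to zero with $\delta$, by (2.7) and Lemma 4.1. Hence both $\mathbf n$ and $f$ tend uniformly to the identity. The centroid tends to the origin, and radial projection from it is a local diffeomorphism $\Sigma\to S^2$. It is therefore a diffeomorphism. Finally, $\mathbf n=(x-\nabla u)/S$ gives $\|u\|_{C^1}\to0$. □

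## 6. The Scaling Law

From now on $\delta$ is small, and all fields of a ground state are regarded as functions on $S^2$ through the radial graph. The radial and conformal parametrizations differ by a uniformly bi-Lipschitz map, so (5.2) remains valid with other constants. Set

$$N:=\int_{S^2}(u^2+|\nabla u|^2),\qquad Q:=\int_{S^2}(|\nabla u|^2-2u^2).$$

For $p$ bounded away from zero, the next estimate follows from Fuglede's expansion of the volume [11]. For small $p$ it must come from the term $I-4\pi$, whose cubic part is not negligible, cf. [6]. We isolate the quadratic part by applying the Minkowski inequality to a surface whose deviation from the sphere has been amplified.

**Lemma 6.1.** *Every ground state satisfies $(1+p)N\le CX$.*

**Proof.** The area constraint and the choice of origin give

$$\int u=-\int u^2-\frac14\int|\nabla u|^2+o(N),\qquad\int ux=O(N).$$

So the spherical harmonics of degree at most one contribute only $O(N^2)$ to $N$ and $Q$. Hence $Q\ge N/2$. Also

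$$V=\frac13\int e^{3u}=\frac{4\pi}3-\frac Q4+o(N),$$

and (2.7) gives $pN\le CX$. It remains to prove $N\le CX$.

Multiply Bochner's formula $\frac12\Delta|\nabla u|^2=|D^2u|^2+\nabla u\cdot\nabla\Delta u+|\nabla u|^2$ by $|\nabla u|^2$ and integrate by parts. Young's inequality gives

$$\int|\nabla u|^2|D^2u|^2\le\frac32\int|\nabla u|^2(\Delta u)^2.$$

By (1.3), $|\Delta u|\le C+C|H-h|+|\nabla u|^2|D^2u|$. Since $\nabla u$ is uniformly small, (4.1) yields

$$\int|\nabla u|^2\big(|D^2u|+|D^2u|^2\big)\le C(N+X). \tag{6.1}$$

For $1\le t\le2$, let $\Sigma_t$ be the radial graph of $tu$. By (1.3), $H_t\,dA_t=e^{tu}\mathcal H_t\,dx$, where

$$\mathcal H_t=1-\frac t2\Delta u+\frac{t^3D^2u(\nabla u,\nabla u)}{2(1+t^2|\nabla u|^2)}.$$

Let $\mathcal T:=\int D^2u(\nabla u,\nabla u)$. Integrating by parts and using (6.1), we find

$$\int H_t\,dA_t=4\pi+t\int u+\frac{t^2}2N+\frac{t^3}2\mathcal T+o(N+X),$$

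$$\sqrt{4\pi|\Sigma_t|}=4\pi+t\int u+t^2\int u^2+\frac{t^2}4\int|\nabla u|^2+o(N).$$

The difference of these two quantities is

$$\mathcal M(t)=\frac{t^2}4Q+\frac{t^3}2\mathcal T+o(N+X). \tag{6.2}$$

By (2.7), $\mathcal M(1)\le I-4\pi\le CX$.

Now fix $t:=1+\frac14\min h$. Since $\mathcal H_1=e^uSH$,

$$\mathcal H_t=t\mathcal H_1-(t-1)+O(|\nabla u|^2|D^2u|)\ \ge\ \tfrac12\min h-C|H-h|-C|\nabla u|^2|D^2u|.$$

It follows that $\mathcal H_t^-\le C(H-h)^2+C|\nabla u|^4|D^2u|^2$. By (2.6) for $\Sigma_t$, together with (4.1) and (6.1),

$$\mathcal M(t)\ge-2\int H_t^-dA_t\ge-CX-o(N).$$

The term $\mathcal T$ cancels in $t^3\mathcal M(1)-\mathcal M(t)$. This leaves $(t^3-t^2)Q\le CX+o(N)$, as required. □

**Theorem 6.2.** *Suppose that $B_1+E_1\ne B_2+E_2$ and that $\delta$ is sufficiently small. Then*

$$c\,\delta\le\min\mathcal E-\mathcal E_0\le C\delta. \tag{6.3}$$

*Moreover, every ground state satisfies $\|u\|_{W^{1,2}}\le C\ell$ and*

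$$\frac c\ell\le\int_{m_1}^{m_2}\operatorname{length}\{\phi=s\}\,ds\le\frac C\ell,\qquad\|A_r\phi-\lambda\|_2\le C\Big(\frac\ell r+\sqrt\delta\Big)\quad(0<r\le1). \tag{6.4}$$

Thus the interface has length of order $1/\ell$, and the phases are evenly mixed on all scales well above $\ell$.

**Proof.** Fix $s_0\in(m_1,m_2)$, chosen so that $E(s_0)<E_1$ if $E_2<E_1$. Let $\chi:=\Phi(\phi)$, where $\Phi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,s_0]$ and to $1$ on $[m_2,\infty)$. Since $U\ge c$ on $[m_1,m_2]$, the set $\{m_1\le\phi\le m_2\}$ has area at most $CX$, and

$$\sqrt\varepsilon\,|\nabla\chi|\le C\sqrt\varepsilon\,|\nabla\phi|\,1_{\{m_1\le\phi\le m_2\}}\le C\mathfrak e. \tag{6.5}$$

By (2.3) and (2.4),

$$|h(\phi)-1-\kappa(\chi-\theta)|+|\phi-\lambda-(\beta-\alpha)(\chi-\theta)|\le C\sqrt{U(\phi)}. \tag{6.6}$$

By (1.3),

$$h-1=h(1-e^u)+e^u(h-H)+\Big(\frac1S-1\Big)-\frac12\operatorname{div}\frac{\nabla u}S.$$

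Since $\kappa\ne0$, (4.1), (6.6) and Lemma 6.1 give

$$\chi-\theta=F_0+\operatorname{div}F_1,\qquad\|F_0\|_2^2+(1+p)\|F_1\|_2^2\le CX. \tag{6.7}$$

Hence, by (1.2),

$$\|A_r\chi-\theta\|_2\le C\sqrt X+Cr^{-1}\sqrt{X/(1+p)}.$$

On the other hand $\|\chi-\theta\|_1\ge c$, because $\chi\in\{0,1\}$ outside a set of small area. Take $r$ to be a large fixed multiple of $\sqrt{X/(1+p)}$. Then

$$c\le\|\chi-A_r\chi\|_1\le C\sqrt{X/(1+p)}\int|\nabla\chi|\le\frac{CX^{3/2}}{\sqrt{\varepsilon(1+p)}}.$$

Together with Proposition 3.1, this proves (6.3) and $\int|\nabla\chi|\ge c/\ell$. The remaining claims follow from Lemma 6.1, (6.5), (6.6) and the coarea formula. □

The contrast in $B+E$ is what produces the pattern:

**Proposition 6.3.** *Suppose that $B+E$ is constant. As $\delta\to0$, the phase fields of ground states converge in $L^1(S^2)$, after rotations, to $\alpha+(\beta-\alpha)1_{\mathcal C}$, where $\mathcal C$ is a single spherical cap.*

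**Proof.** Here $h\equiv1$. On the round sphere, $X$ equals $\mathcal F(\phi):=\int_{S^2}(\frac\varepsilon2|\nabla\phi|^2+U(\phi))$. By (2.7) and Theorem 5.1, a ground state satisfies

$$(1-o(1))\,\mathcal F(\phi)\le X\le\min\mathcal F,$$

the minimum being taken over functions of mean $\lambda$. Its mean over $S^2$ tends to $\lambda$. By Modica's theorem [26], every sequence has a subsequence converging to $\alpha+(\beta-\alpha)1_{\mathcal C}$, where $\mathcal C$ has least perimeter among sets of area $4\pi\theta$. Such a set is a cap. □

## 7. Domains and Symmetry Breaking

Theorem 6.2 does not distinguish droplets from stripes. We now assume

$$B_1+E_1\ne B_2+E_2,\qquad E_2<E_1. \tag{7.1}$$

Let $\omega:=\mathfrak e+(H-h(\phi))^2$, and write $\omega(Z)$ for its integral over a set $Z$. By (2.7) and (4.1), the total integral is at most $CX$. We have $|\mathbf L-h_2\mathbf I|^2=2(H-h_2)^2+2(H^2-K)$, so our choice of $s_0$ gives

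$$|\mathbf L-h_2\mathbf I|^2\le C\omega\quad\text{on }\{\phi\ge s_0\}. \tag{7.2}$$

In this mean-square sense, phase 2 consists of pieces of spheres of radius $1/h_2$.

To count these pieces we discard the transition layer, whose thickness is of order $\sqrt\varepsilon$. A *$k$-domain* is a connected component of

$$\mathcal P_k:=\big\{x\in S^2:\operatorname{dist}(x,\{\phi\le m_2\})>k\sqrt\varepsilon\big\}.$$

By (6.7), the whole of phase 2 has area $|\{\phi>m_2\}|=4\pi\theta+O(\sqrt\delta)$.

**Theorem 7.1.** *Assume (7.1), and let $0<\tau<\theta$. There are constants $k,R,\delta_0$, depending only on $\tau$ and the data, with the following property. If $\delta\le\delta_0$, then in every ground state the $k$-domains with*

$$\text{diameter}\le R\ell\qquad\text{and}\qquad\text{area}\ge\ell^2/R$$

*have total area at least $4\pi\theta-\tau$. In particular, their number lies between $cR^{-2}\ell^{-2}$ and $4\pi R\,\ell^{-2}$.*

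We prove this by means of three lemmas. Call $x$ *good* if $\omega(\mathcal B_{\sqrt\varepsilon}(x))\le c_1\varepsilon$, where $c_1$ is a small constant. Write $\bar\chi:=A_{\sqrt\varepsilon}\chi$.

**Lemma 7.2.** *At a good point $x$, either $\bar\chi(x)<1/4$, or else $\bar\chi(x)>3/4$ and $\phi(x)>m_2$.*

**Proof.** By the Poincaré inequality and the lower bound on $U$, the mean over $\mathcal B_{\sqrt\varepsilon}(x)$ of either $|\phi-\alpha|^2$ or $|\phi-\beta|^2$ is at most $Cc_1$. The first case gives $\bar\chi(x)<1/4$, and the second gives $\bar\chi(x)>3/4$.

In the second case, choose $\rho\in(\sqrt\varepsilon/2,\sqrt\varepsilon)$ such that

$$\rho\oint_{\partial\mathcal B_\rho(x)}\big(\omega+|\phi-\beta|^2\big)\le Cc_1\varepsilon.$$

On this circle $|\phi-\beta|\le C\sqrt{c_1}$, so (7.2) applies. Hence the image of the circle under $\mathbf n$ has length at most $C\sqrt\varepsilon$.

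By Theorem 5.1, $\mathbf n(\mathcal B_\rho(x))$ lies in a small cap. On that cap, take a primitive of the area form that vanishes at a point of the image curve. Stokes' theorem gives $|\int_{\mathcal B_\rho(x)}K\,dA|\le C\varepsilon$. Since also $\int_{\mathcal B_\rho(x)}H^2dA\le C\varepsilon$, we obtain $\mathcal D(x,\sqrt\varepsilon/2)\le C\varepsilon$, with $C$ independent of $c_1\le1$.

If $\phi(x)\le m_2$, then (5.2) keeps $\phi$ below $(m_2+\beta)/2$ on a disc of radius $c\sqrt\varepsilon$, with $c$ independent of $c_1$. For small $c_1$ this contradicts the bound on the mean of $|\phi-\beta|^2$. □

**Lemma 7.3.** *Let $k\ge1$, and let $R\geq1$. The $k$-domains of area at least $\ell^2/R$ have total area at least*

$$4\pi\theta-C\big(\sqrt\delta+k^2\delta+k/\sqrt R\big).$$

**Proof.** Take a maximal disjoint family of discs of radius $\sqrt\varepsilon$ centered at points that are not good. It has at most $C\delta/\varepsilon$ members. Let $G$ be the complement of the concentric closed discs of radius $(k+3)\sqrt\varepsilon$. Then

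$$|S^2\setminus G|\le Ck^2\delta,\qquad\operatorname{Per}G\le Ck/\ell.$$

All points within $k\sqrt\varepsilon$ of $G$ are good. By Lemma 7.2 and continuity, $\bar\chi-\frac12$ has a fixed sign on the closed $k\sqrt\varepsilon$-neighborhood of each component of $G$. If the sign is positive, the component lies in a single $k$-domain.

By (1.2) and (6.5), $\|\chi-\bar\chi\|_1\le C\delta$. So the positive components have total area at least $4\pi\theta-C\sqrt\delta-Ck^2\delta$. By the isoperimetric inequality, the components of area less than $\ell^2/R$ have total area at most $C\ell R^{-1/2}\operatorname{Per}G\le Ck/\sqrt R$. □

Now let $f(x):=e^{u(x)}x$ and $\mathbf g:=\mathbf n-f$. By Theorem 6.2 and (4.1), the function

$$\omega':=\omega/\delta+|\mathbf g|^2/\ell^2+|\nabla\mathbf g|^2$$

has integral at most $C$. Call $x$ *$M$-typical* if $\int_{\mathcal B_\rho(x)}\omega'\le M\rho^2$ for all $\rho$. By the Hardy–Littlewood inequality, the other points occupy area at most $C/M$.

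**Lemma 7.4.** *For each $M\ge1$ there are $R_1$ and $k$ such that, for small $\delta$, a $k$-domain containing an $M$-typical point $x$ lies in $\mathcal B_{R_1\ell}(x)$.*

The idea is that $\mathbf n-h_2f$ is nearly constant along thick parts of phase 2, by (7.2). On the other hand $\mathbf n\approx f$ and $h_2\ne1$, so it must vary over distances much larger than $\ell$.

**Proof.** Put $\varrho:=k\sqrt\varepsilon$ and $\mathcal B^*:=\mathcal B_{2R_1\ell}(x)$. For small $\delta$ we have $\varrho\le\ell$ and $R_1\ell\le1/2$. Suppose that a path $\Gamma\subset\mathcal P_k$ runs from $x$ to $\partial\mathcal B_{R_1\ell}(x)$ inside that closed disc. Then $\chi=1$ on $\mathcal B_\varrho(x')$ for every $x'\in\Gamma$.

*Step 1: a function that varies along $\Gamma$.* Let $\bar g:=A_\varrho|\mathbf g|$. Typicality gives $\bar g(x)\le C\sqrt M\ell$. By (1.2), it also gives a circle about $x$, of radius between $R_1\ell/2$ and $R_1\ell$, on which

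$$\oint\bar g^2\le CMR_1\ell^3,\qquad\oint|\nabla\bar g|^2\le CMR_1\ell.$$

The one-dimensional Sobolev inequality yields $\bar g\le C\sqrt{MR_1}\,\ell$ on this circle. Let $y$ be a point where $\Gamma$ meets it. Let $\mathbf e$ be the unit vector in the direction of $(1-h_2)(f(y)-f(x))$, and define

$$Z:=\mathbf e\cdot(\mathbf n-h_2f)=\mathbf e\cdot\mathbf g+(1-h_2)\,\mathbf e\cdot f.$$

The last term increases by at least $cR_1\ell$ from $x$ to $y$. Fix $R_1$ to be a large multiple of $M$. By Chebyshev's inequality there is an interval $J$ of length $\ell$ such that $Z<\inf J$ on three quarters of $\mathcal B_\varrho(x)$, and $Z>\sup J$ on three quarters of $\mathcal B_\varrho(y)$.

For almost every $t\in J$ the set $\{Z=t\}$ is null. By continuity there is then a point $x_t\in\Gamma$ such that $\{Z>t\}$ and $\{Z<t\}$ each fill half of $\mathcal B_\varrho(x_t)$.

*Step 2: a level near which phase 2 has little area.* Let $\nu$ be the image under $Z$ of the measure $(\omega/\sqrt\varepsilon+1/\ell)\,dx$ on $\mathcal B^*$. By (1.1), its mass is at most $CMR_1^2\ell$. The maximal inequality on the line provides a value $t\in J$, as in Step 1, with

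$$\nu([t-s,t+s])\le M's\quad\text{for all }s>0,\qquad M':=CMR_1^2. \tag{7.3}$$

Define

$$Y(s):=\Big(\int_{\mathcal B^*\cap\{|Z-t|\le s\}}\chi^2\Big)^{1/2}.$$

Let $\zeta$ be the piecewise linear function equal to $1$ on $[t-s,t+s]$ and to $0$ outside $[t-2s,t+2s]$. Apply the Sobolev inequality

$$\|F\|_{L^2(\mathcal B^*)}\le C\int_{\mathcal B^*}\big(|\nabla F|+|F|/\ell\big)$$

to $F=\chi\,\zeta(Z)$. We have $|\nabla\chi|\le C\omega/\sqrt\varepsilon$ by (6.5), and $|\nabla Z|^2\le C\omega$ on $\{\chi>0\}$ by (7.2). The Cauchy–Schwarz inequality and (7.3) give

$$Y(s)\le CM's+C\big(M'\sqrt\varepsilon/s\big)^{1/2}\,Y(2s).$$

Let $s_1$ be a large fixed multiple of $M'\sqrt\varepsilon$, so that the coefficient of $Y(2s)$ is at most $1/4$ for $s\ge s_1$. Divide by $s$ and take the supremum over $s\ge s_1$, which is finite. We obtain

$$Y(s_1)\le CM's_1\le CM'^2\sqrt\varepsilon. \tag{7.4}$$

*Step 3: contradiction.* Take $k$ to be a large multiple of $M'^2$. By (7.4), the set $\{|Z-t|\le s_1\}$ fills at most a quarter of $\mathcal B_\varrho(x_t)$. So the truncation $\hat Z$ of $Z-t$ to $[-s_1,s_1]$ takes each of the values $\pm s_1$ on at least a quarter of this disc. The $L^1$ Poincaré inequality, (7.2) and (7.3) give

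$$s_1\varrho\le C\int_{\mathcal B_\varrho(x_t)}|\nabla\hat Z|\le CY(s_1)\big(\sqrt\varepsilon M's_1\big)^{1/2}\le CY(s_1)\,s_1.$$

By (7.4) this says $k\le CM'^2$, which is false for our choice of $k$. □

**Proof of Theorem 7.1.** Choose $M$ so that the points that are not $M$-typical have area at most $\tau/2$. Take $R_1$ and $k$ from Lemma 7.4. Then choose $R\ge2R_1$ large and $\delta_0$ small, so that the loss in Lemma 7.3 is at most $\tau/2$. Every $M$-typical point in a $k$-domain of area at least $\ell^2/R$ lies in a domain with both required properties. □

At fixed pressure, the count can be stated without reference to the transition layer.

**Corollary 7.5.** *Assume (7.1) and fix $p\ge0$. For small $\varepsilon$, every ground state has a superlevel set $\{\phi>s\}$ with at least $c\ell^{-2}$ connected components. In particular, $\phi$ has at least $c\,\varepsilon^{-1/3}$ local maxima.*

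**Proof.** Take $k$ and $R$ from Theorem 7.1 with $\tau=\theta/2$. The Euler–Lagrange equation for $\phi$ is

$$-\varepsilon\Delta_\Sigma\phi+W'(\phi)+B'(\phi)H^2+E'(\phi)K=\mu.$$

Integration and (4.1) give $|\mu|\le C$. We have $\max\phi\ge\beta-o(1)$, and the maximum principle gives $W'(\max\phi)\le\mu$. So $\mu=W'(\beta_\varepsilon)$ for a bounded number $\beta_\varepsilon\ge\max\phi$. On $\{\phi>m_2\}$, the function $v:=\beta_\varepsilon-\phi\ge0$ solves

$$\varepsilon\Delta_\Sigma v=c(x)\,v,\qquad 1/C\le c(x)\le C.$$

Let $\rho(x):=\operatorname{dist}(x,\{\phi\le m_2\})$. Iterating the Caccioppoli inequality and the local maximum estimate gives $v(x)\le Ce^{-c\rho(x)/\sqrt\varepsilon}$ on $\{\phi>m_2\}$.

Suppose next that $0<\rho(x)\le k\sqrt\varepsilon$. At the nearest point of $\{\phi\le m_2\}$ we have $v\ge c$. By (5.2), $v\ge c/2$ within a distance $c\,\varepsilon^{1/(2\gamma)}$ of that point, with constants now depending on $p$. A Harnack chain of $O(\log(1/\varepsilon))$ discs inside $\mathcal B_{\rho(x)}(x)$ gives $v(x)\ge\varepsilon^a$ for some fixed $a>0$.

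With $s:=\beta_\varepsilon-\varepsilon^a$ and $k':=C\log(1/\varepsilon)$, these two bounds show that

$$\mathcal P_{k'}\subset\{\phi>s\}\subset\mathcal P_k.$$

Since $k'^2\delta\to0$, Lemma 7.3 gives $|\mathcal P_{k'}|\ge4\pi\theta-o(1)$. Thus $\{\phi>s\}$ omits only area $o(1)$ of $\mathcal P_k$. It therefore meets at least $cR^{-2}\ell^{-2}$ of the domains in Theorem 7.1. Each of these contains a component of $\{\phi>s\}$, and each component contains a local maximum. □

Finally, the loss of axial symmetry is not a small effect.

**Proposition 7.6.** *Assume (7.1). Every state whose surface is a surface of revolution satisfies $\mathcal E\ge\mathcal E_0+c$, for all $\varepsilon>0$ and $p\geq0$.*

**Proof.** Suppose that $X\to0$ along a sequence of such states. The circumcenter lies on the axis; let $\mathbf e$ be the direction of the axis. The field $\mathbf e\times\mathbf y$ is tangent, and rotational invariance gives $\mathbf L(\mathbf e\times\mathbf y)=\mathbf e\times\mathbf n$. Hence

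$$(1-h_2)\,\mathbf e\times\mathbf y=(\mathbf L-h_2\mathbf I)(\mathbf e\times\mathbf y)-\mathbf e\times(\mathbf n-\mathbf y).$$

Inequality (7.2) holds for all states. With Lemma 4.1 it gives $\int_{\{\phi>m_2\}}|\mathbf e\times\mathbf y|^2dA\to0$.

By (2.1) and $\int U(\phi)\to0$, the set $\{\phi>m_2\}$ has area tending to $4\pi\theta$. By Lemma 4.2, the part of $\Sigma$ close to the axis has small area. These facts are incompatible. □

## 8. Concluding Remarks

A contrast in the bending moduli is by itself enough to arrest coarsening. Mixing the phases finely lowers the bending energy by an amount of order one, while the added interface costs only $O(\delta)$. The sum $B+E$ sets the two preferred curvatures, and the Gaussian modulus decides which phase forms droplets. Although the Gaussian term is a topological constant for a homogeneous vesicle, it selects the morphology here.

A ground state also minimizes the energy among states of the same enclosed volume. The patterns are therefore minimizers of the volume-constrained problem at the volumes that they attain. Theorem 5.1 shows further that, for small $\delta$, the radial-graph formulation of [17], [32] contains every ground state.

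Our results have definite limits. We have not determined the sharp constant in (6.3), nor the arrangement of the domains. In particular, we do not prove that they form a hexagonal or icosahedral array, or that the ground states lie on the branches found in [17]. Theorem 7.1 does not exclude bridges of width $O(\sqrt\varepsilon)$ between domains.

Finally, small $\delta$ means that line tension is weak compared with bending stiffness on the scale of the vesicle. Whether a particular vesicle in [3] is a ground state, or is only trapped kinetically, depends on its material parameters and is not decided here.
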